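\documentclass[11pt]{amsart}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{No Siegel zeros, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M20; Secondary 11N13, 11N36}

\begin{document}
\begin{abstract}
We give a short proof of the precise upper bound for inert primes that lies behind the theorem that there are no Siegel zeros. The proof counts linear recurrence sequences. It needs no determinant, no zero estimate and no auxiliary prime. We deduce that $|\frac{L'}{L}(1,(d/\cdot))|\le(\frac12+o(1))\log|d|$, and that every real zero of $L(s,(d/\cdot))$ is less than $1-1/\log|d|$ once $|d|$ is large. We also shorten Granville's elementary proof of Linnik's theorem, and lower its exponent from $138$ to $100$.
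\end{abstract}
\maketitle

\section{Introduction}

In October 2026 OpenAI \cite{openai} showed that Siegel zeros do not exist. Granville \cite{gran} has since given a precise version of the argument and applied it to $L$-functions and to Linnik's theorem. The aim of this note is to prove his theorems again, at full strength, with less machinery.

\subsection{Inert primes, and zeros close to $1$}
The letter $d$ denotes a fundamental discriminant other than $1$, and $p$ denotes a prime. Until Section \ref{sec:linnik} all implied constants are absolute and effective. The central result, in the form given in \cite{gran}, is the following.

\begin{theorem}\label{thm:inert}
For all $d$ and all $x\ge3$,
\[
\sum_{\substack{p\le x\\ (d/p)=-1}}\frac{\log p}{p}\ \le\ \frac12\log x+\frac14\log|d|+\log\log x+O(1).
\]
\end{theorem}

Our proof, in Section \ref{sec:main}, consists of one congruence, an induction and a count. From it we obtain two corollaries, without the bootstrapping used in \cite{gran}.

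\begin{corollary}\label{cor:logder}
For all $d$,
\[
\Big|\frac{L'}{L}(1,(d/\cdot))\Big|\ \le\ \frac12\log|d|+5\log\log|d|+O(1).
\]
\end{corollary}

The bound in \cite{gran} is $\log|d|+\log\log|d|+O(1)$, and on GRH one has $O(\log\log|d|)$.

\begin{corollary}\label{cor:zero}
If $|d|$ is sufficiently large then every real zero $\beta$ of $L(s,(d/\cdot))$ satisfies
\[
\beta<1-\frac1{\log|d|}.
\]
\end{corollary}

In \cite{gran} the denominator is $\log|d|+(3+o(1))\log\log|d|$. Granville also derives $L(1,(d/\cdot))\ge(\frac15-o(1))/\log|d|$ from Theorem \ref{thm:inert} in a few lines, and we have nothing to add to that deduction.

\subsection{Linnik's theorem}
Linnik proved that each reduced class modulo $Q$ contains a prime bounded by a fixed power of $Q$. Using zeros of $L$-functions, Xylouris \cite{xyl} obtained the exponent $5$. Matom\"aki, Merikoski and Ter\"av\"ainen \cite{mmt}, following Friedlander and Iwaniec \cite{fi}, gave a sieve proof with exponent $350$. Granville \cite{gran} reached $138$ by combining their method with Theorem \ref{thm:inert} and an argument of Pollack \cite{poll}. We prove the following.

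\begin{theorem}\label{thm:linnik}
Fix $U\ge100$. If $Q$ is sufficiently large and $(a,Q)=1$ then
\[
\sum_{\substack{Q^{U-2}<p\le Q^U\\ p\equiv a\ (\mathrm{mod}\ Q)}}\frac{\log p}{p}\ \ge\ \frac{\log Q}{125\,\phi(Q)}.
\]
\end{theorem}

So the least prime in the class is at most $Q^{100}$. Adding the twenty cases $U=100,102,\dots,138$ gives
\[
\sum_{\substack{p\le x\\ p\equiv a\ (\mathrm{mod}\ Q)}}\frac{\log p}{p}\ \ge\ \frac{\log x}{900\,\phi(Q)}\qquad\text{for } x=Q^{138},
\]
which is the theorem of \cite{gran} with $900$ in place of $3600$. The only sieve result that we quote is the classical linear sieve.

\section{Partial sums of $(L'/L)(1,\chi)$}

We shall use the estimates of Chebyshev and Mertens,
\begin{equation}\label{eq:mertens}
\sum_{p\le x}\log p\le x\log4,\qquad \sum_{p\le x}\frac{\log p}{p}=\log x+O(1).
\end{equation}
If $\cS$ is a set of primes and $t\ge3$ then, treating $p\le\log t$ and $p>\log t$ separately, we see that
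\begin{equation}\label{eq:few}
\sum_{p\in\cS}\log p\le4\log t\quad\Longrightarrow\quad\sum_{p\in\cS}\frac{\log p}{p}\le\log\log t+O(1).
\end{equation}
Theorem \ref{thm:inert} bounds the sum
\[
S_d(x):=\sum_{p\le x}\frac{(d/p)\log p}{p}
\]
from below. The bound from above is easier, and is proved in Section \ref{sec:split}.

\begin{theorem}\label{thm:split}
For all $d$ and all $x\ge3$ we have $S_d(x)\le\frac12\log|d|+O(1)$.
\end{theorem}

By \eqref{eq:mertens} it follows that the split primes $p\le x$ have $\sum\frac{\log p}p\le\frac12\log x+\frac14\log|d|+O(1)$. The corresponding theorem in \cite{gran}, proved by a method of Selberg, has $\frac12\log|d|$ here.

The primes dividing $d$ satisfy the hypothesis of \eqref{eq:few} with $t=|d|$. Hence Theorems \ref{thm:inert} and \ref{thm:split}, with \eqref{eq:mertens}, give
\begin{equation}\label{eq:both}
|S_d(x)|\le\tfrac12\log|d|+\log\log|d|+2\log(2+\log x)+O(1)\qquad(x\ge1).
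\end{equation}

\subsection{Earlier proofs}
The idea of playing the congruence $\alpha^p\equiv\overline\alpha\pmod p$ against the size of $\alpha$, with monomials ordered by a weighted degree, is OpenAI's \cite{openai}; see Banks \cite{banks} and Tao \cite{tao} for expositions. Green \cite{green} worked in $\Q(\sqrt d)$ itself, using derivatives, and obtained the constant $\frac12$. The statement of Theorem \ref{thm:inert} is attributed to Barreto, and was also proved by van Dijk \cite{vandijk} and Granville \cite{gran}. Kerr \cite{kerr} and Guo \cite{guo} replaced determinants by a count of polynomials. (For Barreto's work and for \cite{green,poll,vandijk} we rely on the accounts in \cite{banks2,gran,guo}.)

All of the proofs known to us include a zero estimate, which says that a non-zero polynomial of restricted degree cannot vanish on a certain set. OpenAI proves an interpolation lemma, and Kerr quotes a theorem of Masser. Van Dijk, Guo and Granville reduce modulo an auxiliary inert prime. This step is needed because the powers $\overline\alpha^{\,j}$ are large and are not matched by any divisibility, so that $j$ must be kept small.

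Our new observation is that the \emph{small} inert primes supply the missing divisibility. In \cite{gran} these primes are discarded, at the cost of the term $\log\log x$. But when the same congruence is read in the other direction, each of them contributes a factor $p^j$, and together they outweigh $\overline\alpha^{\,j}$. No degree then has to be restricted, and the zero estimate disappears.

The rest of the argument adapts known ideas. The polynomial coefficients in \eqref{eq:f} below stand in for Green's derivatives, and the case $p>y$ of Lemma \ref{lem:div} is a dual form of his divisibility lemma. Counting sequences one term at a time is the box principle of Perelli and Zannier \cite{pz}; see also \cite[Appendix B]{cdt}.

\subsection{From primes to zeros}
Write $\chi=(d/\cdot)$ and $\cL=\log|d|$, and let $\rho$ run over the non-trivial zeros of $L(s,\chi)$. For $1\le\sigma\le2$ the Hadamard product \cite[Ch.~12]{dave} gives
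\begin{equation}\label{eq:Z}
Z(\sigma):=\sum_\rho\re\frac1{\sigma-\rho}=\frac{L'}{L}(\sigma,\chi)+\frac{\cL}2+O(1),
\end{equation}
and every term of the sum is positive.

\begin{proof}[Proof of Corollaries \ref{cor:logder} and \ref{cor:zero}]
For $0<\eta\le1$, partial summation gives
\[
-\frac{L'}{L}(1+\eta,\chi)=\int_0^\infty S_d(e^{v/\eta})e^{-v}\,dv+O(1).
\]
As $2+v/\eta\le(2+v)/\eta$, we deduce from \eqref{eq:both} and \eqref{eq:Z} that
\begin{equation}\label{eq:Zeta}
Z(1+\eta)\le\cL+\log\cL+2\log(1/\eta)+O(1).
\end{equation}
If a zero has $|1-\rho|\le1$, take $\eta=|1-\rho|$. That zero contributes at least $1/(4\eta)$ to $Z(1+\eta)$, so \eqref{eq:Zeta} forces $1/\eta\ll\cL$. Thus $|1-\rho|\gg1/\cL$ for every $\rho$, and there are no Siegel zeros.

Now take $\eta=\cL^{-2}$. Then $|1+\eta-\rho|\le(1+O(1/\cL))|1-\rho|$ for every $\rho$, and comparing the sums term by term gives
\[
0\le Z(1)\le(1+O(1/\cL))\,Z(1+\eta)\le\cL+5\log\cL+O(1).
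\]
By \eqref{eq:Z} this is Corollary \ref{cor:logder}.

For $T\ge2$ the number of zeros with $|\im\rho|\le T$ is $\frac T\pi\log\frac{|d|T}{2\pi e}+O(\log(|d|T))$, by \cite[Ch.~16]{dave}. This is $\gg\cL$ if $T$ is a large absolute constant. By symmetry at least half of these zeros have $\re\rho\le\frac12$, and each such zero contributes $\gg1$ to $Z(1)$. So there is an absolute $c>0$ for which any real zero $\beta>\frac12$ satisfies
\[
\frac1{1-\beta}\le Z(1)-c\cL\le(1-c)\cL+5\log\cL+O(1).
\]
This proves Corollary \ref{cor:zero}.
\end{proof}

\section{Small integers of $\Q(\sqrt d)$}\label{sec:split}

For bounded $x$, and for $x<|d|^{1/2}$, Theorems \ref{thm:inert} and \ref{thm:split} follow from \eqref{eq:mertens}. In this section and the next we may therefore assume that $x$ is an integer with $x\ge\max\{6,|d|^{1/2}\}$. Put
\[
H:=x^{1/2}|d|^{1/4},\qquad\text{so that } 1\le H\le x.
\]
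For $\alpha=u+v\sqrt d\in\Z[\sqrt d]$ write $\overline\alpha=u-v\sqrt d$ and $\|\alpha\|=|u|+|v|\sqrt{|d|}$. This norm is submultiplicative. There are more than $H^2/\sqrt{|d|}=x$ pairs of integers with $0\le u\le H$ and $0\le v\le H/\sqrt{|d|}$. So we can fix a set $\cA$ of exactly $x$ non-zero elements of $\Z[\sqrt d]$, each with
\[
\|\alpha\|=\|\overline\alpha\|\le2H.
\]

The following argument, which is not needed for Theorem \ref{thm:inert}, uses a product of differences in the manner of Byszewski, Fr\k{a}czyk and Szumowicz \cite[\S5]{bfs}.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $\Pi=\prod(\alpha-\alpha')$, taken over the ordered pairs of distinct elements of $\cA$. The norm of $\Pi$ is a non-zero integer of absolute value at most $(4H)^{2x^2}$. The field $\Q(\sqrt d)$ has $1+(d/p)$ prime ideals of norm $p$. Modulo each of them $\cA$ falls into at most $p$ classes, so by Cauchy's inequality the ideal divides at least $x^2/p-x$ of the factors of $\Pi$. Therefore
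\[
\sum_{p\le x}\big(1+(d/p)\big)\Big(\frac{x^2}p-x\Big)\log p\le2x^2\log(4H).
\]
Divide by $x^2$ and apply \eqref{eq:mertens}.
\end{proof}

\section{Proof of Theorem \ref{thm:inert}}\label{sec:main}

Let $\cP$ be the set of odd primes $p\le x$ with $(d/p)=-1$. By Fermat's theorem and Euler's criterion, $\alpha^p\equiv\overline\alpha\pmod p$ for all $p\in\cP$ and $\alpha\in\Z[\sqrt d]$.

If $\sum_{p\in\cP}\log p<3\log x$ then the theorem follows from \eqref{eq:few}. Otherwise, since each term is at most $\log x$, we can choose an irrational $y>0$ with
\begin{equation}\label{eq:y}
3\log x\le\sum_{p\in\cP,\ p<y}\log p\le4\log x.
\end{equation}
By \eqref{eq:few} these primes contribute at most $\log\log x+O(1)$ to the sum in the theorem, and the prime $2$ contributes $O(1)$. As $\log H=\frac12\log x+\frac14\log|d|$, it remains to show that
\[
K:=\sum_{p\in\cP,\ p>y}\frac{\log p}p-\log(6H)
\]
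is bounded above by an absolute constant. We may suppose that $K>0$, and clearly $K\le x$.

List the pairs $(i,j)\in\Z_{\ge0}^2$ in increasing order of $i+yj$. Let $\cM$ be the additive group of functions of the form
\begin{equation}\label{eq:f}
f(i,j)=\sum_{\alpha\in\cA}P_\alpha(i)\,\alpha^i\,\overline\alpha^{\,j},
\end{equation}
where the $P_\alpha$ are polynomials with coefficients in $\Z[\sqrt d]$. The function $f$ determines the $P_\alpha$, because the sequences $(i^k\alpha^i)_{i\ge0}$ are linearly independent. (The generating function of such a sequence has one pole, of order $k+1$, at $1/\alpha$.)

\begin{lemma}\label{lem:div}
If $f\in\cM$ vanishes at every pair before $(i,j)$ then $f(i,j)$ is divisible in $\Z[\sqrt d]$ by
\[
D(i,j):=\prod_{p\in\cP,\ p<y}p^{\,j}\prod_{p\in\cP,\ p>y}p^{\lfloor i/p\rfloor}.
\]
\end{lemma}

\begin{proof}
Fix $p\in\cP$. Since $\alpha^pP_\alpha(T+p)\equiv\overline\alpha P_\alpha(T)\pmod p$ as polynomials in $T$, the function
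\[
g(r,s):=\frac{f(r+p,s)-f(r,s+1)}p
\]
again belongs to $\cM$.

Suppose that $p>y$, so that $(r,s+1)$ always comes before $(r+p,s)$. If $i\ge p$ then $g$ vanishes at every pair before $(i-p,j)$, and $f(i,j)=p\,g(i-p,j)$. Hence $p^{\lfloor i/p\rfloor}$ divides $f(i,j)$, by induction on $\lfloor i/p\rfloor$.

Suppose that $p<y$, so that $(r+p,s)$ always comes before $(r,s+1)$. If $j\ge1$ then $g$ vanishes at every pair before $(i,j-1)$, and $f(i,j)=-p\,g(i,j-1)$. Hence $p^j$ divides $f(i,j)$, by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inert}]
Let $m=\lceil x/\log x\rceil$. Let $\cF$ be the set of those $f\in\cM$ for which every $P_\alpha$ has degree less than $m$ and rational integer coefficients in $[0,e^x]$. There are $xm$ coefficients to choose, so
\begin{equation}\label{eq:lower}
\log|\cF|\ge x^2m\ge\frac{x^3}{\log x}.
\end{equation}

We now count $\cF$ a second time, by its values. Since $(x+i)^m\le x^me^{im/x}\le e^{2x+i}$, each $f\in\cF$ satisfies
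\[
\|f(i,j)\|\le xm\,e^x(x+i)^m(2H)^{i+j}\le e^{4x}(6H)^{i+j}.
\]
On the other hand $3\log x\ge\log(6H)+\log x$, so \eqref{eq:y} and Chebyshev's bound give
\[
\log D(i,j)\ge(i+j)\log(6H)+Ki+j\log x-x\log4.
\]
Therefore
\[
2\|f(i,j)\|<B(i,j)D(i,j),\qquad\text{where}\quad B(i,j):=\exp(6x-Ki-j\log x).
\]
Suppose that the values of $f\in\cF$ before $(i,j)$ are given, and write $f(i,j)=u+v\sqrt d$. Lemma \ref{lem:div}, applied to the difference of two such functions, shows that $u$ and $v$ are determined modulo $D(i,j)$. Each of them also lies in a fixed interval of length less than $B(i,j)D(i,j)$. So there are at most $\lceil B(i,j)\rceil^2$ possibilities for $f(i,j)$, and running through the pairs in order we obtain
\[
|\cF|\le\prod_{i,j\ge0}\lceil B(i,j)\rceil^2.
\]
Every factor is at most $e^{13x}$, and it equals $1$ unless $i<6x/K$ and $j<6x/\log x$. Hence
\[
\log|\cF|\le13x\cdot\frac{7x}K\cdot\frac{7x}{\log x}=\frac{637}K\cdot\frac{x^3}{\log x}.
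\]
Comparing this with \eqref{eq:lower} gives $K\le637$.
\end{proof}

\section{Linnik's theorem}\label{sec:linnik}

Fix $U\ge100$ and put
\[
\cL=\log Q,\qquad X=Q^U,\qquad Y=Q^{U-2},\qquad z=X^{1/4}\ge Q^{25}.
\]
Congruences are modulo $Q$. Error terms refer to $Q\to\infty$; they may depend on $U$ but not on the residue class.

As in \cite{gran,mmt,poll}, we show that the class $a$ contains many products of three primes, and then pass from these products to primes. We work in the thin range $(Y,X]$ and use only prime factors exceeding $X^{1/4}$. This allows a single sieve weight to replace both the refined sieve of \cite[Lemma 8.1]{mmt} and the dissection of a cube in the appendix of \cite{gran}.

\subsection{The linear sieve}
For $(b,Q)=1$ let $\Phi(t,w;b)$ be the number of $n\le t$ with $n\equiv b$ that have no prime factor $\le w$. Write $s=\log(t/Q)/\log w$. Uniformly for $w\ge Q$ we have
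\begin{align}
\Phi(t,w;b)&\le(2+o(1))\frac{t}{\phi(Q)\log(t/Q)}&&(\tfrac32\le s\le3),\label{eq:up}\\
\Phi(t,w;b)&\ge(2\log(s-1)+o(1))\frac{t}{\phi(Q)\log(t/Q)}&&(3\le s\le4).\label{eq:low}
\end{align}
This is the linear sieve \cite[Theorem 1]{iwaniec}, whose upper and lower functions are $2e^\gamma/s$ on $[1,3]$ and $2e^\gamma\log(s-1)/s$ on $[2,4]$. The sequence has size $t/Q$ and remainders at most $1$. We take the level to be $t/(Q\log^2t)$, and use
\[
\prod_{p\le w,\ p\nmid Q}\Big(1-\frac1p\Big)\sim\frac Q{\phi(Q)}\cdot\frac{e^{-\gamma}}{\log w}.
\]
The case $s=3$ of \eqref{eq:up} gives the Brun--Titchmarsh inequality in the form
\begin{equation}\label{eq:BT}
\pi(t;Q,b)\le\Big(\frac{25}{12}+o(1)\Big)\frac t{\phi(Q)\log t}\qquad(t\ge Q^{25}).
\end{equation}

\subsection{Triples of primes}
The next lemma is the character argument of Pollack and Granville, arranged so that two of the three intervals may be short.

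\begin{lemma}\label{lem:triples}
For $k=1,2,3$ let $I_k=(t_k,t_ke^{\ell_k}]\subset(z,X]$, where $\ell_1\ge\frac32\cL$ and $\ell_2,\ell_3\ge\sqrt\cL$. If $Q$ is sufficiently large then
\[
\sum_{\substack{p_k\in I_k\\ p_1p_2p_3\equiv a}}\frac{\log p_1\log p_2\log p_3}{p_1p_2p_3}\ \ge\ \frac{\ell_1\ell_2\ell_3}{5\phi(Q)}.
\]
\end{lemma}

\begin{proof}
For each character $\chi$ modulo $Q$ put $c_k(\chi)=\ell_k^{-1}\sum_{p\in I_k}\chi(p)\frac{\log p}p$. By \eqref{eq:mertens} we have $c_k(\chi_0)=1+o(1)$. By \eqref{eq:BT} and partial summation, any one residue class contributes at most $(\frac{25}{12}+o(1))/\phi(Q)$ to $c_k(\chi_0)$. Parseval's identity then gives $\sum_\chi|c_k(\chi)|^2\le\frac{25}{12}+o(1)$, and so
\begin{equation}\label{eq:L2}
\sum_{\chi\ne\chi_0}|c_k(\chi)|^2\le\frac{13}{12}+o(1).
\end{equation}
If $\chi$ is not real then $\chi$ and $\overline\chi$ contribute equally to \eqref{eq:L2}, so $|c_1(\chi)|^2\le\frac{13}{24}+o(1)$. If $\chi\ne\chi_0$ is real then it is induced by some $(d/\cdot)$ with $|d|\le Q$. In that case \eqref{eq:both} gives $|c_1(\chi)|\le(1+o(1))\cL/\ell_1\le\frac23+o(1)$, which is smaller still. Hence, by \eqref{eq:L2} for $k=2,3$ and Cauchy's inequality,
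\[
\sum_\chi\overline\chi(a)c_1(\chi)c_2(\chi)c_3(\chi)\ge1-\frac{13}{12}\sqrt{\frac{13}{24}}-o(1)=0.2026\ldots-o(1).
\]
The sum in the lemma is $\ell_1\ell_2\ell_3/\phi(Q)$ times the left side.
\end{proof}

\subsection{From triples to primes}
Let $T(t)$ be the number of ordered triples of primes $p_1,p_2,p_3>z$ with $p_1p_2p_3\le t$ and $p_1p_2p_3\equiv a$. The following is a simple version of the sieve inequality of \cite{mmt}.

\begin{lemma}\label{lem:sieve}
If $Q$ is sufficiently large and $Y\le t\le X$ then
\[
\pi(t;Q,a)\ge\frac{T(t)}3-\frac{4t}{(U-4)^2\phi(Q)\cL}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum of the weight $1-\#\{p\mid n:\ p\le\sqrt t\}$ over the integers $n$ counted by $\Phi(t,z;a)$. Since $t\le z^4$, these integers have at most three prime factors, counted with multiplicity. The weight is at most $1$ if $n$ is $1$ or a prime, and at most $0$ if $n=p_1p_2$.

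If $n=p_1p_2p_3$ then each $p_k<t/z^2\le\sqrt t$. Unless $n$ is a cube, it therefore has weight $-2$ and comes from six ordered triples, or has weight $-1$ and comes from three. Thus
\[
\Sigma\le\pi(t;Q,a)-\tfrac13T(t)+O(t^{1/3}).
\]

On the other hand, writing $\overline p$ for the inverse of $p$ modulo $Q$,
\[
\Sigma=\Phi(t,z;a)-\sum_{z<p\le\sqrt t}\Phi(t/p,z;a\overline p).
\]
Let $t=Q^u$, $\Delta=\log(t/Q)$ and $s=\Delta/\log z$, so that $3\le s\le4$. We apply \eqref{eq:low} to the first term. We apply \eqref{eq:up} to the others, whose sieve parameters lie in $[2-8/U,3]$. By \eqref{eq:mertens} and partial summation,
\[
\sum_{z<p\le\sqrt t}\frac\Delta{p(\Delta-\log p)}=\int_{\log z}^{\frac12\log t}\frac{\Delta\,dv}{v(\Delta-v)}+o(1)=\log(s-1)+\log\frac u{u-2}+o(1).
\]
The terms $\log(s-1)$ cancel, leaving
\[
\Sigma\ge-\Big(2\log\frac u{u-2}+o(1)\Big)\frac t{\phi(Q)\Delta}\ge-\Big(\frac4{(u-1)(u-2)}+o(1)\Big)\frac t{\phi(Q)\cL}.
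\]
The lemma follows, since $(u-1)(u-2)\ge(U-3)(U-4)>(U-4)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linnik}]
Put
\[
W:=\sum_{\substack{p_1,p_2,p_3>z,\ \ p_1p_2p_3\equiv a\\ Y<p_1p_2p_3\le X}}\frac{\log p_1\log p_2\log p_3}{p_1p_2p_3}.
\]
In this sum $\log p_1\log p_2\log p_3\le(U\cL/3)^3$, by the inequality of arithmetic and geometric means. Integrate Lemma \ref{lem:sieve} against $dt/t^2$ over $[Y,X]$, and then integrate by parts. The boundary terms are $O(1/(\phi(Q)\cL))$, by \eqref{eq:BT} and the lemma itself. Therefore
\begin{equation}\label{eq:W}
\sum_{\substack{Y<p\le X\\ p\equiv a}}\frac1p\ \ge\ \frac{9W}{(U\cL)^3}-\frac1{\phi(Q)}\Big(\frac8{(U-4)^2}+o(1)\Big).
\end{equation}

To bound $W$, let $\delta=\sqrt\cL$ and $N=\delta^{-1}\log(Y/z^3)=(U/4-2)\delta$. For integers $j,k\ge0$ with $j+k\le N$ take
\[
I_1=\big(Yz^{-2}e^{-(j+k)\delta},\,Xz^{-2}e^{-(j+k+2)\delta}\big],\quad
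I_2=\big(ze^{j\delta},\,ze^{(j+1)\delta}\big],\quad
I_3=\big(ze^{k\delta},\,ze^{(k+1)\delta}\big].
\]
These intervals lie in $(z,X]$, and $p_1p_2p_3\in(Y,X]$ whenever $(p_1,p_2,p_3)\in I_1\times I_2\times I_3$. The boxes $I_1\times I_2\times I_3$ are disjoint, and there are at least $N^2/2$ of them. Lemma \ref{lem:triples}, with $\ell_1=2\cL-2\delta$ and $\ell_2=\ell_3=\delta$, gives
\[
W\ge\frac{N^2}2\cdot\frac{(2\cL-2\delta)\delta^2}{5\phi(Q)}=\Big(\frac{(U-8)^2}{80}+o(1)\Big)\frac{\cL^3}{\phi(Q)}.
\]
Insert this into \eqref{eq:W}, and use $\log p\ge(U-2)\cL$, to get
\[
\frac{\phi(Q)}\cL\sum_{\substack{Y<p\le X\\ p\equiv a}}\frac{\log p}p\ \ge\ \frac9{80}\Big(1-\frac2U\Big)\Big(1-\frac8U\Big)^2-\frac{8(U-2)}{(U-4)^2}+o(1).
\]
The main term increases with $U$, and at $U=100$ it exceeds $0.0933-0.0851>\frac1{125}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{banks} W. D. Banks, \emph{On the OpenAI proof that Landau--Siegel zeros do not exist}, arXiv:2610.15483.

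\bibitem{banks2} W. D. Banks, \emph{Landau--Siegel zeros over a base field and effective Brauer--Siegel}, arXiv:2610.31402.

\bibitem{bfs} J. Byszewski, M. Fr\k{a}czyk and A. Szumowicz, \emph{Simultaneous $p$-orderings and minimizing volumes in number fields}, J. Number Theory \textbf{173} (2017), 478--511.

\bibitem{cdt} F. Calegari, V. Dimitrov and Y. Tang, \emph{The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$}, arXiv:2408.15403.

\bibitem{dave} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem{fi} J. B. Friedlander and H. Iwaniec, \emph{Sifting for small primes from an arithmetic progression}, Sci. China Math. \textbf{66} (2023), 2715--2730.

\bibitem{gran} A. Granville, \emph{Consequences of ``No Siegel zeros''}, arXiv:2611.40179.

\bibitem{green} B. Green, \emph{On Landau--Siegel zeros}, preprint, hexagon:2610.00311 (2026).

\bibitem{guo} V. Z. Guo, \emph{An explicit elementary proof of no Landau--Siegel zeros}, arXiv:2610.30476.

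\bibitem{iwaniec} H. Iwaniec, \emph{Rosser's sieve}, Acta Arith. \textbf{36} (1980), 171--202.

\bibitem{kerr} B. Kerr, \emph{A simpler proof that there are no Landau--Siegel zeros}, arXiv:2610.21099.

\bibitem{mmt} K. Matom\"aki, J. Merikoski and J. Ter\"av\"ainen, \emph{Primes in arithmetic progressions and short intervals without $L$-functions}, arXiv:2401.17570.

\bibitem{openai} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, October 1, 2026, \url{https://github.com/openai/math}.

\bibitem{pz} A. Perelli and U. Zannier, \emph{On recurrent mod $p$ sequences}, J. Reine Angew. Math. \textbf{348} (1984), 135--146.

\bibitem{poll} P. Pollack, preprint (2026), as described in \cite{gran}.

\bibitem{tao} T. Tao, \emph{A sketch of the proof of non-existence of Siegel zeroes}, What's new, October 19, 2026.

\bibitem{vandijk} van Dijk, \emph{A Frobenius determinant proof of the non-existence of Landau--Siegel zeros}, preprint, hexagon:2610.00409 (2026).

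\bibitem{xyl} T. Xylouris, \emph{\"Uber die Nullstellen der Dirichletschen $L$-Funktionen und die kleinste Primzahl in einer arithmetischen Progression}, Bonner Math. Schriften \textbf{404}, 2011.

\end{thebibliography}
\end{document}
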